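\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Al}{\mathcal{A}_{loc}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator*{\esssup}{esssup}
\DeclareMathOperator*{\essinf}{essinf}

\title{Risk-indifference hedging in general semimartingale markets\\ and no-good-deal bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct the hedging strategies behind risk-indifference prices, in an arbitrary filtration and under closed portfolio constraints. The risk measure is time-consistent and has the Fatou property. It need not be convex, continuous, or given by a backward equation. Under two no-good-deal conditions, every bounded claim has a least process of capital requirements that can be hedged with acceptable tracking error. The resulting price system is time-consistent and has the Fatou property. For convex risk measures this gives a pricing--hedging duality with attainment, of which the superhedging theorem is a special case. For coherent risk measures we derive a fundamental theorem of asset pricing in which the martingale measure is found inside the given set of scenarios.

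For risk measures on $L_2$ lying between two Sharpe ratio bounds, we show that every square integrable claim has an integrable hedge which minimises the risk at all times. In particular, the good-deal hedging problem raised by Bj\"ork and Slinko has a solution in every locally square integrable semimartingale market that admits an equivalent martingale measure strictly within the bound.

\vspace{2mm}
{\it Key-words:} risk-indifference prices, hedging, time-consistency, optional decomposition, Fatou property, no-good-deal.
\end{abstract}

\section{Introduction}

The seller of a claim $X$, who measures risk by $(\rho_t)_t$ and trades in the assets $S$, can bring her exposure at time $t$ down to
$$
v_t(X)=\essinf_\theta\rho_t\Big(\int_t^T\theta\,dS-X\Big).
$$
Her risk-indifference price is $v_t(X)-v_t(0)$. Superhedging prices, exponential indifference prices, and the good-deal bounds of \cite{CS,BS} all arise in this way.

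Kl\"oppel and Schweizer \cite{KS} and Bion-Nadal and Di Nunno \cite{BD} studied these prices without specifying the dynamics of $S$. They obtain time-consistency, the Fatou property, and dual representations, by means of convexity and continuity from below of the risk measure. Their general results do not provide a strategy that achieves the price. The same gap appears for good-deal bounds, where Bj\"ork and Slinko \cite{BS} singled out a dual theory of hedging as an open problem.

\vspace{2mm}
In general semimartingale markets, optimal hedges are classical for the worst-case risk measure \cite{Kr,FK}, for the entropic one \cite{6A}, and for shortfall criteria that reduce to superhedging \cite{Xu}. For other dynamic risk measures, the results we know of use backward stochastic differential equations (BSDEs) in a filtration with a martingale representation property, see \cite{BEK,LS}. Becherer \cite{Be} defined a good-deal hedge as a minimiser of a dynamic coherent risk measure, constructed it in It\^o models, and showed that its tracking error is a supermartingale in all scenarios. This is developed in \cite{BK} and, for models driven by random measures, in \cite{Ke}. We adopt this notion of hedging. In a Brownian filtration, minimal supersolutions of non-convex BSDEs are constructed in \cite{HKM}. In static markets, the absence of scalable good deals is used as a closedness condition in \cite{AM}.

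\vspace{2mm}
We show that time-consistency can take the place of the BSDE, of continuity, and of convexity. The reason is that a time-consistent agent may switch between acceptable positions along any predictable set. One can therefore extract subsequences that depend on $(\omega,t)$, instead of taking convex combinations.

\vspace{2mm}
Section \ref{S2} contains the general theory. Subsections 2.1 and 2.2 introduce hedges and the two no-good-deal conditions. Subsection 2.3 proves that hedgeable processes are stable under three kinds of limits. The main result is Theorem \ref{main} in Subsection 2.4: the Fatou envelope of $v_t$ is time-consistent and is attained by a hedge. In the setting of \cite{BD} this envelope is $v_t$ itself. Subsection 2.5 gives the duality for convex risk measures (Theorem \ref{convex}) and the fundamental theorem for coherent ones (Theorem \ref{ftap}).

\vspace{2mm}
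At that level of generality the claims are bounded, and we do not assert that the hedge is $S$-integrable: it acts through its truncations. Section \ref{S3} removes both restrictions under Sharpe ratio bounds, still without convexity (Theorem \ref{L2}). Corollary \ref{sharpe} is the hedging theorem for good-deal bounds. A final example shows that scalable good deals have to be excluded.

\section{Risk-indifference hedging}\label{S2}

Let $(\Omega,\F,(\F_t)_{t\le T},P)$ satisfy the usual conditions, with $T<\infty$, $\F_0$ trivial and $\F=\F_T$. Filtration and processes are constant after $T$. Predictable sets are subsets of $\Omega\times(0,T]$. Fix $p\in[1,\infty]$, with conjugate exponent $q$, and write $L_p=L_p(\F_T)$. For the general theory of processes we refer to \cite{DM}.

We write $H\cdot Y$ for the stochastic integral, and ucp for uniform convergence in probability. The \'Emery topology on semimartingales starting at $0$ is given by
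$$
d_E(Y)=\sup_{|H|\le1}E\big[1\wedge\sup_t|(H\cdot Y)_t|\big].
$$
It is complete and invariant under equivalent changes of measure. A predictable $\theta$ is $S$-integrable when $(\theta1_{\{|\theta|\le n\}})\cdot S$ converges in this topology \cite{CMS}.

Let $\D^p$ be the set of semimartingales $Y$ with $|Y|^p$ of class (D), or with $Y$ bounded if $p=\infty$. We call $Y$ \emph{regular} if it is locally in $\D^p$. A sequence $(Y^n)$ has \emph{dominated jumps} if $\sup_n\sup_{t\le\sigma_m}|\Delta Y^n_t|\in L_p$ for a localising sequence $(\sigma_m)$. For a single semimartingale this is equivalent to regularity. If $Y^n\to Y$ in ucp with dominated jumps, then along a subsequence the convergence is a.s.\ uniform and
\begin{equation}\label{loc}
\sup_n\sup_{t\le\tau_m}|Y^n_t|\in L_p
\end{equation}
for the localising sequence $\tau_m=\sigma_m\wedge\inf\{t:\sup_n|Y^n_t|>m\}$.

A regular $Y$ is special under every $Q\sim P$ with density in $L_q$. Its predictable finite variation part $B$ is its \emph{$Q$-drift}, and $B^\pm$ are the positive and negative variations of $B$. Finally, $\mu_Y$ denotes a finite measure on the predictable sets such that $\mu_Y(D)=0$ implies $1_D\cdot Y=0$. If $Y=Y_0+M+B$ and $I=[M]+B^++B^-$, one can take $\mu_Y(D)=E[(1_D\cdot I)_T/(1+I_T)]$.

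\subsection{Risk measures, acceptable processes, hedges.}

\begin{definition}
A \emph{time-consistent risk measure} is a family $\rho_t:L_p\to L_p(\F_t)$, $t\in[0,T]$, such that:
\begin{itemize}
\item[R1)] $\rho_t$ is decreasing, $\rho_t(0)=0$, and $\rho_t(\xi+f)=\rho_t(\xi)-f$ for $f\in L_p(\F_t)$;
\item[R2)] $\rho_t(1_A\xi)=1_A\rho_t(\xi)$ for $A\in\F_t$;
\item[R3)] $\rho_s(-\rho_t(\xi))=\rho_s(\xi)$ for $s\le t$;
\item[R4)] \emph{(Fatou property)} $\rho_t(\xi)\le\liminf_n\rho_t(\xi_n)$ if $\xi_n\to\xi$ a.s.\ and $\sup_n|\xi_n|\in L_p$;
\item[R5)] if $p<\infty$, for each $\xi$ there is $\zeta\in L_1$ with $|\rho_t(\xi)|^p\le E[\zeta|\F_t]$ for all $t$.
\end{itemize}
\end{definition}

Set $\alpha(Q)=\sup\{E_Q[-\xi]:\rho_0(\xi)\le0\}$ and
$$
\Q=\{Q\sim P:\ dQ/dP\in L_q,\ \alpha(Q)<\infty\}.
$$
Throughout the paper $\Q\neq\emptyset$. This is the sensitivity assumption of \cite{BD}.

\begin{remark}
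Let $(\rho_{st})_{s,t}$ be a strong time-consistent fully-dynamic convex risk measure as in \cite{BD}. For each horizon $T$, the operators $\rho_t=\rho_{tT}-\rho_{tT}(0)$ satisfy R1)--R4) on $L_\infty$. In particular R3) follows from $\rho_{tT}(-\rho_t(\xi))=\rho_{tT}(\xi)$. The prices with horizon $T$ are unchanged. Thus our results with $p=\infty$ apply to that setting, horizon by horizon. The case $p<\infty$ serves to include assets with unbounded jumps.
\end{remark}

\begin{definition}
A process $U\in\D^p$ is \emph{acceptable} if $\rho_s(U_t-U_s)\le0$ for all $s\le t$. We write $\A$ for this class and $\Al$ for its localisation.
\end{definition}

\begin{lemma}\label{acc}\hspace{1cm}
\begin{enumerate}
\item $\A$ is stable under stopping, and $\Al\cap\D^p=\A$.
\item A semimartingale which is the ucp limit of a sequence in $\Al$ with dominated jumps is in $\Al$.
\item If $U,U'\in\Al$ and $D$ is predictable, then $1_D\cdot U+1_{D^c}\cdot U'\in\Al$.
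\item If $U\in\Al$, $U'$ is regular and $U'-U$ is increasing, then $U'\in\Al$.
\item If $Q\in\Q$ and $U\in\Al$ has $Q$-drift $B$, then $E_Q[B^-_T]\le\alpha(Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By R2), $\rho_s(1_A\xi+1_{A^c}\xi')=1_A\rho_s(\xi)+1_{A^c}\rho_s(\xi')$ for $A\in\F_s$. If $r\le s$, $\xi\in L_p(\F_s)$, $\rho_r(\xi)\le0$ and $\rho_s(\zeta)\le0$, then $\rho_r(\xi+\zeta)=\rho_r(\xi-\rho_s(\zeta))\le0$. Hence $1_D\cdot U+1_{D^c}\cdot U'\in\A$ for $U,U'\in\A$, whenever $D$ is a finite union of sets $A\times(s,t]$ with $A\in\F_s$.

This covers stopping at times with finitely many values. Approximate a general stopping time from above by such times. The increments converge a.s., and also in $L_p$ (boundedly if $p=\infty$). So R4) applies along a dominated subsequence. The same argument along a localising sequence completes item 1. Item 2 follows from item 1, \eqref{loc} and R4). By item 2, the sets $D$ for which item 3 holds form a monotone class, so item 3 holds for all $D$. Item 4 is monotonicity.

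For item 5, choose a predictable $D$ with $1_D\cdot B=-B^-$. Along a localising sequence, $E_Q[B^-_{\tau_m}]=-E_Q[(1_D\cdot U)_{\tau_m}]\le\alpha(Q)$ by item 3.
\end{proof}

\begin{lemma}\label{cadlag}
For $\xi\in L_p$, the process $U_t=-\rho_t(\xi)$ has a modification in $\A$.
\end{lemma}

\begin{proof}
We have $\rho_s(U_t-U_s)=0$. Fix $Q\in\Q$ and a partition $(t_i)$, with increments $\Delta_iU$. Let $A_i=\{E_Q[\Delta_iU|\F_{t_i}]<0\}$. As above, $\rho_0(\sum_i1_{A_i}\Delta_iU)\le0$, so that
$$
\sum_iE_Q\big[(E_Q[\Delta_iU|\F_{t_i}])^-\big]\le\alpha(Q).
$$
Thus $U$ is a $Q$-quasimartingale. Its right limits $U_{t+}$ along the rationals exist and form a semimartingale, which is in $\D^p$ by R1) or R5).

Let $r\downarrow t$ along rationals, with $(U_r)$ dominated in $L_p$. Apply R4) to the identities $\rho_t(U_r)=-U_t$ and $\rho_t(\xi-U_r)=0$. The first gives $-U_{t+}\le-U_t$ and the second gives $U_{t+}-U_t\le0$.
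\end{proof}

The discounted asset prices form a regular $\R^d$-valued semimartingale $S$. The constraints are closed sets $\C_t(\omega)\subseteq\R^d$ containing $0$, not necessarily convex. Conditions on the values of a strategy are always understood outside a predictable set $N$ with $1_N\cdot S=0$. Let $\Theta$ be the set of predictable processes with values in $\C$. Let $\Theta_b$ consist of the bounded $\theta\in\Theta$ with $\theta\cdot S\in\D^p$. We define
\begin{equation}\label{v}
v_t(X)=\essinf_{\theta\in\Theta_b}\rho_t\Big(\int_t^T\theta\,dS-X\Big).
\end{equation}
Unbounded strategies are discussed in Remark \ref{unb}.

\begin{definition}
Let $Y$ be regular and $D$ predictable. We say that $\theta\in\Theta$ \emph{hedges $Y$ on $D$} if the tracking error
$$
U(G):=(\theta1_G)\cdot S-1_G\cdot Y
$$
is in $\Al$ for every predictable $G\subseteq D$ on which $\theta$ is bounded. In that case $Y$ is \emph{hedgeable on $D$}. We omit $D$ when it is $\Omega\times(0,T]$.
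\end{definition}

For bounded $\theta$, hedging $Y$ simply means $\theta\cdot S-Y\in\Al$.

\begin{lemma}\label{hedge}
Let $Y,Y'$ be regular.
\begin{enumerate}
\item If $\theta$ hedges $Y$ on $D$ and $1_D\cdot(Y-Y')$ is increasing, then $\theta$ hedges $Y'$ on $D$.
\item If $\theta$ hedges $Y$ on each of the sets $D_1,D_2,\dots$, it does so on their union. If $Y$ is hedgeable on each of them, it is so on their union. Also, $Y$ is hedgeable on every $\mu_Y$-null set.
\item If $Y$ is hedgeable, then $Y\wedge Y'$ is hedgeable on $\{Y_-\le Y'_-\}$. In particular, the minimum of two hedgeable processes is hedgeable.
\end{enumerate}
\end{lemma}

\begin{proof}
Item 1 is item 4 of Lemma \ref{acc}. In item 2 we may take the sets disjoint and paste the hedges. Then items 2 and 3 of Lemma \ref{acc} apply. On a $\mu_Y$-null set take $\theta=0$. Item 3 follows from item 1 and the Meyer--Tanaka formula, by which
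$$
1_{\{Y_-\le Y'_-\}}\cdot Y+1_{\{Y_->Y'_-\}}\cdot Y'-Y\wedge Y'
$$
is increasing.
\end{proof}

\subsection{About good deals.}

The first condition limits how good a deal can be.
\begin{itemize}
\item[(NGD)] There are $Q_0\in\Q$ and $K\ge0$ such that, for all $t$, $\theta\in\Theta_b$ and $\xi\in L_p$,
$$
\rho_t\Big(\int_t^T\theta\,dS-\xi\Big)\ge E_{Q_0}[\xi|\F_t]-K.
$$
\end{itemize}
Without constraints, this asks for an equivalent local martingale measure with bounded conditional penalties.

The second condition concerns deals that remain good at every size. Let $\C^\infty$ be the asymptotic cone of $\C$, that is, the set of limits of sequences $\lambda_nc_n$ with $c_n\in\C$ and $0<\lambda_n\to0$.

\begin{definition}
A bounded predictable $\eta$ with values in $\C^\infty$ is a \emph{scalable deal} if $\eta\cdot S$ is a local $Q$-submartingale for every $Q\in\Q$. It is \emph{neutral} if $\Theta+h\eta\subseteq\Theta$ for every real predictable $h$, and $\Al+(h\eta)\cdot S\subseteq\Al$ for every bounded predictable $h$.
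\end{definition}
\begin{itemize}
\item[(NSD)] There is no scalable good deal: every scalable deal is neutral.
\end{itemize}
If $\theta$ hedges $Y$ and $\eta$ is neutral, then $\theta+h\eta$ hedges $Y$ for every predictable $h$, by item 2 of Lemma \ref{hedge}. Condition (NSD) is automatic when the sets $\C_t(\omega)$ are bounded. The next lemma explains it in the convex case.

\begin{lemma}\label{scal}
Let each $\rho_t$ be convex and let $W$ be regular. The following are equivalent:
(a) $W$ is a local $Q$-submartingale for all $Q\in\Q$;
(b) $\Al+W\subseteq\Al$;
(c) $\lambda W\in\Al$ for all $\lambda>0$.
\end{lemma}

\begin{proof}
By induction and convexity, (b) implies (c). By item 5 of Lemma \ref{acc}, (c) implies (a).

Assume (a) and, after localisation, $W\in\D^p$. By convexity and R4), $\rho_0$ has a dual representation \cite{FS,BF}. Mixing with one element of $\Q$, we may restrict it to $\Q$. Hence, with $w=W_t-W_s$, we have $\rho_0(\xi+\lambda1_Aw)\le\rho_0(\xi)$ for $\lambda>0$ and $A\in\F_s$. Take $A=\{\rho_s(\xi+w)\ge\rho_s(\xi)+\varepsilon\}$. For $\lambda\ge1$, convexity gives $\rho_s(\xi+\lambda1_Aw)\ge\rho_s(\xi)+\lambda\varepsilon1_A$. Thus, for $Q\in\Q$,
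$$
\rho_0(\xi)\ge E_Q[\rho_s(\xi)]+\lambda\varepsilon Q(A)-\alpha(Q).
$$
So $Q(A)=0$. Therefore $\rho_s(\xi+w)\le\rho_s(\xi)$ for all $\xi$, which gives (b).
\end{proof}

For convex $\rho$ and $\C=\R^d$, condition (NSD) thus says that a gain which is a local submartingale in all scenarios is a local martingale in all scenarios. This is a dynamic form of the absence of strictly acceptable opportunities in \cite{CGM}.

The next lemma adapts the upper variation process of \cite{FK}.

\begin{lemma}\label{gamma}
Assume (NGD), and let $Y^1,Y^2,\dots$ be bounded and hedgeable. There is a predictable increasing $\Gamma$, with $\Gamma_0=0$ and $E_{Q_0}[\Gamma_T-\Gamma_t|\F_t]\le K$, such that every $Y^n-\Gamma$ is a $Q_0$-supermartingale. In particular $Y^n_t\ge E_{Q_0}[Y^n_T|\F_t]-K$.
\end{lemma}

\begin{proof}
Let $\theta$ hedge a regular $Y$ with $Q_0$-drift $B$. Choose $D$ with $1_D\cdot B=B^+$. Let $G=D\cap\{|\theta|\le m\}\cap(0,\tau]$, where $\tau$ is such that $(\theta1_G)\cdot S$ and $1_G\cdot Y$ are in $\D^p$. Apply (NGD) to $\theta1_G$ and $\xi=\int_t^T1_GdY$. This gives $E_{Q_0}[\int_t^T1_GdB^+|\F_t]\le K$. By monotone convergence, $E_{Q_0}[B^+_T-B^+_t|\F_t]\le K$.

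Now write the drifts of the $Y^n$ as $b^n\cdot\kappa$, with a common predictable increasing $\kappa$. Set $\Gamma=(\sup_n b^n)^+\cdot\kappa$. Consider the process which follows, at each $(\omega,t)$, the one among $Y^1,\dots,Y^n$ with the largest $b^i$. It is hedgeable by Lemma \ref{hedge}. Apply the first part to it and let $n\to\infty$.
\end{proof}

\subsection{Limits of hedgeable processes.}

The first result is a closedness theorem in the line of \cite{Me,CzS}, now for the sum of a stochastic integral and an acceptable process. We use the random subsequence lemma of Kabanov and Stricker \cite{KaS}: if $\R^d$-valued measurable functions satisfy $\liminf_n|\theta^n|<\infty$ everywhere, there are measurable indices $\nu_1<\nu_2<\cdots$ such that $\theta^{\nu_j}$ converges everywhere. The normalisation in Step 3 is also modelled on \cite{KaS}.

\begin{proposition}\label{emery}
Assume (NSD). Let $Y^n$ be hedgeable, with dominated jumps, and let $Y^n\to Y$ in the \'Emery topology. Then $Y$ is hedgeable.
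\end{proposition}

\begin{proof}
\underline{Step 1}. We may assume that all processes start at $0$ and that $\sum_nd_E(Y^n-Y)<\infty$. The hedges of $Y^n$ are stable under pasting along countable predictable partitions. So we can choose a hedge $\theta^n$ of $Y^n$ such that
\begin{equation}\label{min}
|\theta^n|\le|\theta|+1\quad\mu_Y\text{-a.e., for every hedge $\theta$ of $Y^n$.}
\end{equation}
Let $I=\{|\theta^n|\to\infty\}$. Choose predictable indices $\nu_1<\nu_2<\cdots$ such that $\tilde\theta^j=\theta^{\nu_j}$ has the following properties. On $I^c$ it converges to some $\theta$. On $I$ we have $|\tilde\theta^j|\ge j$, and $\tilde\theta^j/|\tilde\theta^j|$ converges to some $\eta$. Set $\theta=0$ on $I$ and $\eta=0$ on $I^c$. Then $\theta\in\Theta$, and $\eta$ has values in $\C^\infty$. The series
$$
\tilde Y^j=Y+\sum_{n\ge j}1_{\{\nu_j=n\}}\cdot(Y^n-Y)
$$
converges in the \'Emery topology, and $\tilde Y^j\to Y$ in that topology with dominated jumps. By Lemma \ref{hedge}, $\tilde\theta^j$ hedges $\tilde Y^j$.

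\underline{Step 2}. Let $G=\{\sup_j|\tilde\theta^j|\le m\}$. Then
$$
(\tilde\theta^j1_G)\cdot S-1_G\cdot\tilde Y^j\longrightarrow(\theta1_G)\cdot S-1_G\cdot Y
$$
in ucp with dominated jumps. So $\theta$ hedges $Y$ on $G$. Letting $m\to\infty$, it hedges $Y$ on $I^c$.

\underline{Step 3}. Let $h_j=1/|\tilde\theta^j|$ on $I$ and $h_j=0$ on $I^c$, so that $h_j\le1/j$. Then
$$
W^j:=(h_j\tilde\theta^j)\cdot S-h_j\cdot\tilde Y^j\longrightarrow\eta\cdot S
$$
in ucp with dominated jumps. Let $Q\in\Q$, and let $B^j$ be the $Q$-drift of $W^j$. For each $m$, the process $1_{\{|\tilde\theta^j|\le m\}}\cdot W^j$ is the integral of $h_j$ against an element of $\Al$. Hence $E_Q[(B^j)^-_T]\le\alpha(Q)/j$ by Lemma \ref{acc}. After stopping as in \eqref{loc}, the processes $W^j+(B^j)^-$ are $Q$-submartingales which converge to $\eta\cdot S$ in $L_1(Q)$. So $\eta$ is a scalable deal, and by (NSD) it is neutral.

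It follows that $\theta^n-|\theta^n|\eta$ hedges $Y^n$. By \eqref{min},
$$
|\theta^n|\le\big|\theta^n-|\theta^n|\eta\big|+1\quad\mu_Y\text{-a.e., for all $n$.}
$$
On $I$, take $n=\nu_j$, divide by $|\tilde\theta^j|$ and let $j\to\infty$. This gives $1\le0$. Hence $\mu_Y(I)=0$, and $Y$ is hedgeable on $I$ as well.
\end{proof}

Uniform convergence does not control the drifts in variation. We get around this by choosing, at each $(\omega,t)$, an index at which the drift is favourable. The estimate of the martingale parts is of the kind used in \cite{BP}.

\begin{proposition}\label{ucp}
Assume (NSD) and fix $Q_0\sim P$. Let $Y$ be a bounded semimartingale. Let $R^n$ be semimartingales with $|\Delta R^n|\le c$ and $R^n\to0$ in ucp. Suppose that every $R^n-\Lambda$ is a local $Q_0$-supermartingale, for one predictable increasing $Q_0$-integrable $\Lambda$ with $\Lambda_0=0$. If $Y+R^n$ is hedgeable on $D_n$, then $Y$ is hedgeable on $\liminf_nD_n$.
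\end{proposition}

\begin{proof}
We work under $Q_0$ and assume $R^n_0=0$. Passing to a subsequence can only enlarge $\liminf D_n$. So we may assume that $\tau_n=\inf\{t:|R^n_t|>2^{-n}\}$ satisfies $Q_0(\tau_n\le T)\le2^{-n}$. Stop $R^n$ at $\tau_n$ and replace $D_n$ by $D_n\cap(0,\tau_n]$. By the Borel--Cantelli lemma, $\liminf D_n$ is unchanged and $R^n\to0$ uniformly a.s.

Write $R^n=N^n+F^n$, with $F^n$ the drift. The process $\Lambda-F^n$ is increasing and $|R^n|\le1+c$. Hence the expected variation of $F^n$ is at most $C=2E_{Q_0}[\Lambda_T]+1+c$. Since $[N^n,F^n]$ is a local martingale, It\^o's formula for $(R^n)^2$ and localisation give
$$
E_{Q_0}[N^n]_T\le E_{Q_0}[R^n]_T\le4^{-n}+(1+c)^22^{-n}+2^{1-n}C.
$$
This is summable. Therefore $N^n\to0$, and so $F^n\to0$, uniformly a.s.

Write $F^n=f^n\cdot\kappa$ and $\Lambda=\lambda\cdot\kappa$, with $\kappa$ bounded, predictable and increasing, and with $f^n\le\lambda$. By Fatou's lemma, a.s.\ for all $s<t$,
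$$
\int_s^t\limsup_nf^n\,d\kappa\ge\lim_n(F^n_t-F^n_s)=0.
$$
So $\limsup_nf^n\ge0$ outside a $d\kappa$-null predictable set, on which we redefine $f^n=0$. The predictable indices $\nu_j=\min\{n\ge j:f^n\ge-1/j\}$ are then finite. Put
$$
Y^j=Y+\sum_{n\ge j}1_{\{\nu_j=n\}}\cdot N^n-\kappa/j.
$$
These processes have uniformly bounded jumps, because $|\Delta N^n|\le2c$. They converge to $Y$ in the \'Emery topology. Moreover,
$$
1_{\{\nu_j=n\}}\cdot(Y+R^n-Y^j)=\big(1_{\{\nu_j=n\}}(f^n+1/j)\big)\cdot\kappa
$$
is increasing. By Lemma \ref{hedge}, for $j\ge m$ the process $Y^j$ is hedgeable on $D=\bigcap_{n\ge m}D_n$. Proposition \ref{emery}, applied to $1_D\cdot Y^j$, shows that $Y$ is hedgeable on $D$. Now take the union over $m$.
\end{proof}

The last step is a monotone limit theorem. In its second part we cut out short intervals before predictable jumps, as in \cite{Pe}.

\begin{proposition}\label{mono}
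Assume (NGD) and (NSD). Let $Y^n$ be hedgeable and uniformly bounded.
\begin{enumerate}
\item If $(Y^n)$ decreases, there is a bounded hedgeable $Y\le\inf_nY^n$ with $Y_T=\inf_nY^n_T$.
\item If $(Y^n)$ increases, then $Y=\sup_nY^n$ is hedgeable.
\end{enumerate}
\end{proposition}

\begin{proof}
We work under $Q_0$, with $\Gamma$ from Lemma \ref{gamma}.

1. The process $\inf_nY^n-\Gamma$ is a supermartingale. For $t<T$, let $Y_t$ be the right limit of $\inf_nY^n$ along the rationals, and let $Y_T=\inf_nY^n_T$. Then $Y\le Y^n$, and $Y-\Gamma$ is a c\`adl\`ag supermartingale of class (D). Let $\Lambda$ be the predictable increasing process for which $Y-\Gamma+\Lambda$ is a martingale.

We claim that $Y^n_-\downarrow Y_-$. Let $\tau$ be predictable with $0<\tau\le T$. Let $m$ be the c\`adl\`ag martingale closed by $\zeta=\lim_nY^n_{\tau-}-\Gamma_{\tau-}$. For rational $r$, on $\{r<\tau\}$,
$$
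Y^n_r-\Gamma_r\ge E_{Q_0}[Y^n_{\tau-}-\Gamma_{\tau-}|\F_r]\ge m_r.
$$
Hence $Y-\Gamma\ge m$ on $[0,\tau)$, and so $Y_{\tau-}-\Gamma_{\tau-}\ge m_{\tau-}=\zeta$. The predictable section theorem proves the claim.

We can therefore choose $n_j$ such that $D_j=\{Y^{n_j}_-\le Y_-+2^{-j}\}$ satisfies $\mu_Y(D_j^c)\le2^{-j}$. Define $R^j$ by
$$
Y+R^j=Y^{n_j}\wedge(Y+2^{-j}).
$$
Then $0\le R^j\le2^{-j}$, and $Y+R^j$ is hedgeable on $D_j$ by Lemma \ref{hedge}. As a minimum of supermartingales, $Y+R^j-\Gamma$ is a supermartingale. Hence so is $R^j-\Lambda$. By Proposition \ref{ucp}, $Y$ is hedgeable on $\liminf D_j$, whose complement is $\mu_Y$-null.

\vspace{2mm}
2. An increasing limit of c\`adl\`ag supermartingales is c\`adl\`ag \cite[VI.18]{DM}. So $Y-\Gamma$ is again a c\`adl\`ag supermartingale, and we define $\Lambda$ as before. Let $Z^n=Y-Y^n\downarrow0$ and $\delta=\lim_nZ^n_-$. Each $Z^n+\Lambda$ is a submartingale. At a predictable time this gives $Z^n_{\tau-}\le E_{Q_0}[Z^n_\tau|\F_{\tau-}]+\Delta\Lambda_\tau$. By the section theorem,
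$$
0\le\delta\le\Delta\Lambda.
$$
The set $I=\{\Delta\Lambda>0\}$ is the union of the graphs $[\tau_i]$ of a sequence of predictable times. We have $\Delta Y^n_{\tau_i}\to\Delta Y_{\tau_i}+\delta_{\tau_i}$. By Proposition \ref{emery}, the process with the single jump $\Delta Y_{\tau_i}+\delta_{\tau_i}$ at $\tau_i$ is hedgeable. Since $\delta\ge0$, Lemma \ref{hedge} shows that $Y$ is hedgeable on $I$.

Fix $j$. Choose $l$ such that, on an event $\Omega_j$ of probability at least $1-2^{-j}$, we have $\Delta\Lambda\le2^{-j}$ outside $\bigcup_{i\le l}[\tau_i]$. Choose $\sigma_i<\tau_i$ so far along announcing sequences that
$$
D_j=(0,T]\setminus\bigcup_{i\le l}(\sigma_i,\tau_i]
$$
satisfies $\mu_Y(D_j^c\setminus I)\le2^{-j}$.

For $\omega\in\Omega_j$, the section of $D_j$ is a finite union of intervals $(a,b]$ on which $\delta\le2^{-j}$. Given $\varepsilon>0$, each point of $[a,b]$ has a neighbourhood in $[a,b]$ on which some $Z^n$ is below $2^{-j}+\varepsilon$. By compactness and monotonicity, $\lim_n\sup_{[a,b]}Z^n\le2^{-j}$. Since $Z^n\to0$ at the finitely many endpoints,
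$$
\limsup_n\sup_t|(1_{D_j}\cdot Z^n)_t|\le2^{-j}\quad\text{on }\Omega_j.
$$
So we can choose $n_j$ such that $R^j=-1_{D_j}\cdot Z^{n_j}$ tends to $0$ in ucp. The process $R^j-\Lambda$ is a local supermartingale, and $1_{D_j}\cdot(Y+R^j)=1_{D_j}\cdot Y^{n_j}$. By Proposition \ref{ucp}, $Y$ is hedgeable on $\liminf D_j$. The complement of $I\cup\liminf D_j$ is $\mu_Y$-null.
\end{proof}

\subsection{The price system and its hedge.}

\begin{theorem}\label{main}
Assume (NGD) and (NSD), and let $X\in L_\infty$.
\begin{enumerate}
\item Among the bounded hedgeable processes $Y$ with $Y_T\ge X$ there is a least one, $V(X)$. It satisfies $V_T(X)=X$ and $V_t(X)\le v_t(X)$.
\item The operators $x_t(X)=V_t(X)-V_t(0)$ on $L_\infty$ are monotone, $\F_t$-translation invariant and local, and they have the Fatou property. Moreover $x_s(x_t(X))=x_s(X)$ for $s\le t$.
\item Let $\theta$ hedge $V(X)$. There are truncations $\theta^n=\theta1_{G_n}\in\Theta_b$, and uniformly bounded processes $R^n$ tending to $0$ uniformly a.s., such that for all $t$
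\begin{equation}\label{trunc}
\rho_t\Big(\int_t^T\theta^ndS-X^n_t\Big)\le V_t(X),\qquad X^n_t:=X-R^n_T+R^n_t.
\end{equation}
\end{enumerate}
Consequently $V_t$ is the largest operator on $L_\infty$ below $v_t$ that has the Fatou property. In particular, $V_t=v_t$ if and only if $v_t$ has the Fatou property.
\end{theorem}

\begin{proof}
1. The family in question contains the constant $\|X\|_\infty$. It is stable under minima by Lemma \ref{hedge}, and bounded below by $-\|X\|_\infty-K$ by Lemma \ref{gamma}. Choose in it a decreasing sequence which converges to the essential infimum at $T$ and at all rational times. Item 1 of Proposition \ref{mono} gives a member $V(X)$ below this sequence. By right-continuity it is the least member. A downward jump at $T$ preserves hedgeability, so $V_T(X)=X$.

For $\theta\in\Theta_b$, consider
$$
Y_t=\rho_t\Big(\int_t^T\theta\,dS-X\Big)=(\theta\cdot S)_t+\rho_t\big((\theta\cdot S)_T-X\big).
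$$
This process is hedged by $\theta$, by Lemma \ref{cadlag}, and bounded below, by (NGD). So $Y\wedge\|X\|_\infty$ belongs to the family. This proves $V_t(X)\le v_t(X)$.

2. Monotonicity is clear. Let $Y,Y'$ be bounded and hedgeable, and let $f\in L_\infty(\F_t)$ satisfy $Y'_t+f\le Y_t$. By Lemma \ref{hedge},
\begin{equation}\label{glue}
Y1_{[0,t)}+(Y'+f)1_{[t,T]}\quad\text{is hedgeable.}
\end{equation}
Taking a large constant for $Y$ and $Y'=V(X)$ gives $V_t(X+f)\le V_t(X)+f$. The same inequality for $-f$ gives equality. Locality, that is $x_t(1_AX)=1_Ax_t(X)$ for $A\in\F_t$, follows from monotonicity and translation invariance on $L_\infty$.

With $Y=V(X')$, $Y'=V(X)$ and $f=0$, we see that $V_t(X)\le V_t(X')$ implies $V_s(X)\le V_s(X')$ for $s\le t$. Since $V_t(x_t(X))=V_t(X)$, the recursion follows.

Let $X_n\to X$ a.s.\ and boundedly. By item 2 of Proposition \ref{mono}, the increasing limit of $V(\inf_{m\ge n}X_m)$ is hedgeable. It ends at $X$, so it dominates $V(X)$. This is the Fatou property.

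3. Write $V=V(X)$. The processes $1_{\{|\theta|>n\}}\cdot V$ tend to $0$ in ucp. So there are stopping times $\tau_n$, with $P(\tau_n<T)\to0$, such that $|1_{\{|\theta|>n\}}\cdot V|\le1$ before $\tau_n$ and $\theta1_{G_n}\in\Theta_b$ for $G_n=\{|\theta|\le n\}\cap(0,\tau_n]$. Then $R^n=1_{G_n^c}\cdot V$ is bounded by $1+4\|V\|_\infty$. Along a subsequence it tends to $0$ uniformly a.s. The tracking error $U(G_n)$ is in $\Al\cap\D^p=\A$, which gives \eqref{trunc}.

Finally, if $\varphi\le v_t$ has the Fatou property, then $\varphi(X)\le\liminf_nv_t(X^n_t)\le V_t(X)$.
\end{proof}

\begin{remark}\label{unb}
Unbounded strategies do no better than $V$. Let $\theta\in\Theta$ be $S$-integrable and vanish on $(0,t]$. Suppose that $\theta\cdot S\ge-\ell$ and $g\le(\theta\cdot S)_T$, with $\ell,g\in L_p$. Stop $\theta1_{\{|\theta|\le n\}}$ when $|(\theta1_{\{|\theta|>n\}})\cdot S|$ first exceeds $1$. Stop it further, with probability tending to $0$, to obtain $\theta^n\in\Theta_b$. The two parts of $\theta\cdot S$ never jump together, so $\theta^n\cdot S\ge-\ell-1$. Thus $e_n=(g-(\theta^n\cdot S)_T)^+$ is dominated in $L_p$ and tends to $0$ in probability, and
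\begin{equation}\label{en}
\rho_t(g-X)\ge v_t(X-e_n).
\end{equation}
If $\ell$ and $g$ are bounded, the Fatou property of $V_t$ yields $\rho_t(g-X)\ge V_t(X)$. For $p=\infty$, the value defined in \cite{BD} through feasible claims $g$ therefore lies between $V_t$ and $v_t$.
\end{remark}

\subsection{Duality and the fundamental theorem.}

For $Q\in\Q$ set $\beta(Q)=\sup_{\theta\in\Theta_b}E_Q[(\theta\cdot S)_T]$. Without constraints, $\beta(Q)$ is $0$ if $S$ is a local $Q$-martingale, and $\infty$ otherwise.

\begin{theorem}\label{convex}
Assume (NGD) and (NSD), with $\rho$ and $\C$ convex. Then $V_t$ is convex and, for $X\in L_\infty$,
\begin{multline*}
\min\{Y_0:\ Y\text{ bounded and hedgeable},\ Y_T\ge X\}\\
=\sup_{Q\in\Q}\big(E_Q[X]-\alpha(Q)-\beta(Q)\big).
\end{multline*}
If $\rho_t$ is also continuous from below on $L_\infty$, then
$$
V_t(X)=v_t(X)=\lim_{\lambda\uparrow1}\limsup_n\rho_t\Big(\int_t^T\lambda\theta^ndS-X\Big),
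$$
with $\theta^n$ as in Theorem \ref{main}. In particular $x_t$ is the risk-indifference price.
\end{theorem}

\begin{proof}
Convex combinations of hedgeable processes are hedgeable, so $V_t$ is convex. For $Q\in\Q$, \eqref{trunc} gives $E_Q[X^n_0]-\alpha(Q)-\beta(Q)\le V_0(X)$. Letting $n\to\infty$ proves one inequality.

Since $V_0$ has the Fatou property, $V_0(X)=\sup_{Q\ll P}(E_Q[X]-\gamma(Q))$, where $\gamma$ is the minimal penalty of $V_0$ \cite{FS}. As $\gamma(Q_0)\le K$, we may restrict the supremum to $Q\sim P$ with $\gamma(Q)<\infty$. For such $Q$ and $\theta\in\Theta_b$, the inequality $V_0\le v_0$ gives
$$
E_Q[X']-\rho_0\big((\theta\cdot S)_T-X'\big)\le\gamma(Q),\qquad X'\in L_\infty.
$$
If $p<\infty$, then $\rho_0$ is norm continuous \cite{BF}. Hence $dQ/dP\in L_q$, and the inequality extends to $X'\in L_p$. Now take $X'=(\theta\cdot S)_T-\xi$ with $\rho_0(\xi)\le0$. We get $\alpha(Q)+\beta(Q)\le\gamma(Q)$, which proves the duality.

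By convexity and \eqref{trunc}, for $0<\lambda<1$,
$$
\rho_t\Big(\int_t^T\lambda\theta^ndS-X\Big)\le\lambda V_t(X)+(1-\lambda)\rho_t\Big(-X-\frac{\lambda}{1-\lambda}\sup_{m\ge n}|X-X^m_t|\Big).
$$
The left side is at least $v_t(X)\ge V_t(X)$. By continuity from below, the right side tends to $\lambda V_t(X)+(1-\lambda)\rho_t(-X)$. Let $\lambda\uparrow1$.
\end{proof}

For coherent risk measures, (NGD) itself has a purely financial characterisation. We use Kabanov's abstract form \cite{Ka} of the theorem of Delbaen and Schachermayer \cite{DS}, as stated in \cite[Section 2]{CT}. Let $\mathcal X_1$ be a convex, \'Emery-closed set of semimartingales $Y\ge-1$ with $Y_0=0$. Suppose that it contains every process $H\cdot Y+H'\cdot Y'\ge-1$ with $Y,Y'\in\mathcal X_1$ and with $H,H'\ge0$ bounded, predictable, and $HH'=0$. Consider the cone of bounded random variables dominated by some $\lambda Y_T$, with $\lambda>0$ and $Y\in\mathcal X_1$. If its norm closure meets $L_\infty^+$ only at $0$, then some $Q\sim P$ satisfies $E_Q[Y_T]\le0$ for all $Y\in\mathcal X_1$.

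\begin{theorem}\label{ftap}
Let $p=\infty$. Let $\rho$ be convex and positively homogeneous, let the sets $\C$ be convex cones, and assume (NSD). The following are equivalent:
\begin{enumerate}
\item There is no good deal with vanishing risk: for every nonzero $X\in L_\infty^+$, the infimum of $Y_0$ over bounded hedgeable $Y$ with $Y_T\ge X$ is positive.
\item There is $Q\in\Q$ with $\beta(Q)=0$. Without constraints, this means that $\Q$ contains a local martingale measure for $S$.
\item (NGD) holds with $K=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Item 3 implies item 1 by Lemma \ref{gamma}.

Assume item 2. By homogeneity $\alpha(Q)=0$. Let $\theta\in\Theta_b$, $f=\rho_t(\int_t^T\theta dS-\xi)$ and $A\in\F_t$. Then $\rho_0$ vanishes at $1_A(\int_t^T\theta dS-\xi+f)$. Hence $E_Q[1_A(\xi-f)]\le E_Q[1_A\int_t^T\theta dS]\le0$, which gives item 3.

Assume item 1. Hedgeable processes form a convex cone. This cone is stable under $Y\mapsto H\cdot Y$ for bounded predictable $H\ge0$. Indeed $\Al$ is stable in this way, by item 3 of Lemma \ref{acc} when $H$ has finitely many values, and then by item 2 in general.

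For a semimartingale $Y$ put $Y^{(m)}=Y-\sum(\Delta Y-m)^+$. Let $\mathcal X$ consist of the semimartingales $Y$, locally bounded below and with $Y_0=0$, such that $Y^{(m)}$ is hedgeable for all $m>0$. The jumps of such processes are locally bounded below. We have
\begin{align*}
(x+y)\wedge m&\le x\wedge(m+c)+y\wedge(m+c)&&\text{for }x,y\ge-c,\\
(hx)\wedge m&\le h\,(x\wedge mn)&&\text{for }h\ge1/n.
\end{align*}
With Lemma \ref{hedge}, these inequalities show that $\mathcal X$ is stable under sums and under $Y\mapsto H\cdot Y$. So $\mathcal X_1=\{Y\in\mathcal X:Y\ge-1\}$ is convex and has the concatenation property.

Let $Y^n\in\mathcal X_1$ tend to $Y$ in the \'Emery topology. Along a subsequence the convergence is a.s.\ uniform. Then $\sum(\Delta Y^n-m)^+$ converges in variation, so $(Y^n)^{(m)}\to Y^{(m)}$ in the \'Emery topology. The jumps lie between $-1-\sup_nY^n_-$ and $m$, so they are dominated. By Proposition \ref{emery}, $Y\in\mathcal X_1$. Thus $\mathcal X_1$ is closed.

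Let $Y\in\mathcal X$ be bounded below, let $c>0$, and put $Y'=1_{\{Y_-\le c\}}\cdot Y\in\mathcal X$. Then $Y'-Y\wedge c$ is increasing. So is $(Y')^{(m)}-Y\wedge c$, if $m$ bounds the jumps of $Y\wedge c$. Hence $Y\wedge c$ is bounded and hedgeable. Item 1 therefore gives the hypothesis on the norm closure in Kabanov's theorem, and we obtain $Q\sim P$. Testing with $Y=\theta\cdot S$ gives $\beta(Q)=0$. Testing with $Y_t=\rho_t(\xi)-\rho_0(\xi)$, which is hedged by $0$, gives $\alpha(Q)=0$.
\end{proof}

\begin{remark}
Let $p=\infty$ and $\C=\R^d$, and let $\rho_t(\xi)$ be the conditional essential supremum of $-\xi$. Acceptable then means increasing. Both conditions hold as soon as $S$ has an equivalent local martingale measure $Q_0$. If $\theta$ hedges $V(X)$, the increasing processes $U(\{|\theta|\le n\})$ increase with $n$, and their $Q_0$-expectations are at most $V_0(X)-E_{Q_0}[X]$. So $\theta$ is $S$-integrable, and Theorem \ref{convex} becomes the superhedging theorem of \cite{Kr} for bounded claims.
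\end{remark}

\section{Risk-indifference hedging in $L_2$ and no-good-deal bounds}\label{S3}

From now on $p=2$ and $\C=\R^d$. Thus $S$ is any locally square integrable semimartingale. We write $\mathcal H^2$ for the usual Banach space of square integrable semimartingales under $P$.

\subsection{No-good-deal measures.}

For $k\ge0$, let $\Q_k$ be the set of $Q\sim P$ whose density process $Z$ satisfies
\begin{equation}\label{ngd}
E\big[(Z_t/Z_s-1)^2\,\big|\,\F_s\big]\le\delta_{st}^2:=e^{k^2(t-s)}-1,\qquad s\le t.
\end{equation}
For $Q\in\Q_k$ and $\xi\in L_2(\F_t)$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
\big|E_Q[\xi|\F_s]-E[\xi|\F_s]\big|\le\delta_{st}\,E[\xi^2|\F_s]^{1/2}.
\end{equation}
Condition \eqref{ngd} says that $e^{-k^2t}Z_t^2$ is a supermartingale. If $Z=\mathcal E(N)$ with $N$ locally square integrable, then $Z^2-Z_-^2\cdot\langle N\rangle$ is a local martingale. So $\Q_k$ corresponds exactly to the locally square integrable martingales $N$ with
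$$
\Delta N>-1,\qquad d\langle N\rangle\le k^2dt.
$$
This is the bound on instantaneous Sharpe ratios of \cite{CS,BS}. By Girsanov's theorem, a regular process with $P$-decomposition $M+B$ has $Q$-drift $B+\langle M,N\rangle$. The last term is absolutely continuous, by the Kunita--Watanabe inequality. The set $\Q_k$ is stable under pasting, so
$$
\rho^k_t(\xi)=\esssup_{Q\in\Q_k}E_Q[-\xi|\F_t]
$$
is a time-consistent coherent risk measure on $L_2$, see \cite{De}.

\begin{remark}
Condition \eqref{ngd} has the form used in \cite{BD}, with different constants. For the choice $\delta_{st}=\delta^{t-s}-1$ suggested there, $\delta_{st}^2$ is of order $(t-s)^2$. Iterating along fine partitions then gives $E[Z_T^2]\le1$, so that only $Q=P$ qualifies.
\end{remark}

\subsection{Optimal hedges.}

Call $\theta$ \emph{admissible} if it is $S$-integrable and $\sup_{s\le u}(\int_s^u\theta dS)^-\in L_2$. Its gains may fail to be in $L_2$. As with the feasible claims of \cite{BD}, we set $\rho_t(\xi)=\essinf\{\rho_t(g):g\in L_2,\ g\le\xi\}$ whenever $\xi^-\in L_2$.

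\begin{theorem}\label{L2}
Let $k_0<k\le k'$ and $c\ge0$. Assume that $S$ is a local martingale under some $Q_0\in\Q_{k_0}$. Let $\rho$ satisfy R1)--R3) on $L_2$ and, for $s\le t$ and $\xi,\zeta\in L_2(\F_t)$,
\begin{equation}\label{sand}
\rho_s(\xi)\ge\rho^k_s(\xi)-c(t-s),\qquad\rho_s(\xi+\zeta)\le\rho_s(\xi)+\rho^{k'}_s(\zeta).
\end{equation}
Then, for every $X\in L_2$, the process $v(X)$ has a modification $V\in\mathcal H^2$, and $V$ has an admissible hedge $\theta^*$. For all $t\le u$ and all admissible $\theta$,
$$
\rho_t\Big(\int_t^u\theta^*dS-V_u\Big)\le V_t\le\rho_t\Big(\int_t^T\theta\,dS-X\Big).
$$
In particular $\theta^*$ minimises the risk of the seller at every time.
\end{theorem}

No convexity is assumed. In a Brownian filtration, \eqref{sand} holds for every BSDE whose driver $g(t,z)$ is Lipschitz in $z$, with $g(t,0)=0$ and $g(t,z)\ge k|z|-c$.

The proof needs two lemmas. We write $\mathcal E(N^0)$ for the density process of $Q_0$.

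\begin{lemma}\label{ito}
Let $W$ be c\`adl\`ag and adapted, with $w^2=\sup_tE[W_t^2]<\infty$. Suppose that, for $s\le t$,
$$
\big|E[W_t-W_s|\F_s]\big|\le c_1(t-s)+c_2\sqrt{t-s}\;E[(W_t-W_s)^2|\F_s]^{1/2}.
$$
Then $W=W_0+M+\int b\,dt$, with $M$ a martingale and
$$
E[M_T^2]+E\int_0^Tb^2dt\le C(c_1^2+w^2).
$$
The constant $C$ depends only on $c_2$ and $T$.
\end{lemma}

\begin{proof}
On the $n$-th dyadic partition, let $b^n=E[\Delta_iW|\F_{t_i}]/(t_{i+1}-t_i)$ on $(t_i,t_{i+1}]$. Let $y_n$ be the norm of $b^n$ in $L_2(P\otimes dt)$. Then
$$
\sum_iE[(\Delta_iW)^2]=E[W_T^2-W_0^2]-2\sum_iE[W_{t_i}\Delta_iW]\le w^2+2\sqrt T\,wy_n.
$$
The hypothesis gives $y_n^2\le2c_1^2T+2c_2^2(w^2+2\sqrt T\,wy_n)$. Hence $y_n^2\le C(c_1^2+w^2)$. Let $b$ be a weak limit point of $(b^n)$. Then $W-\int b\,dt$ is a martingale at dyadic times, and so at all times by right-continuity and $L_2$-boundedness.
\end{proof}

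The second lemma uses the gap $k-k_0$. Because densities must stay positive, large upward jumps cannot be controlled in $L_2$. We split them off.

\begin{lemma}\label{split}
Let $U$ be regular, with $U_0=0$ and with $1_D\cdot U=0$ for every $P\otimes dt$-null predictable $D$. Suppose that $U$ is a local $Q$-submartingale for all $Q\in\Q_k$. Suppose also that its $Q_0$-drift is at most $a\,dt$, where $a\ge1$ is predictable. Put
$$
J=\sum\big(\Delta U-a(1+\Delta N^0)\big)^+,\qquad\tilde U=U-J,
$$
and let $\tilde U=\tilde M+\tilde B$ be the decomposition under $P$. Then $d\langle\tilde M\rangle\le C^2a^2dt$, $|d\tilde B|\le Ca\,dt$, and the $Q_0$-compensator of $J$ is at most $Ca\,dt$. The constant $C$ depends only on $k_0$ and $k$.
\end{lemma}

\begin{proof}
Let $z=1+\Delta N^0>0$ and $\varepsilon=\min(1/2,k-k_0)$. A jump of $J$ requires $\Delta U>1/2$ or $\Delta N^0<-1/2$. So $J$ is finite and regular. Like $U$, the processes $J$ and $\tilde U$ do not charge $P\otimes dt$-null predictable sets. Hence all their drifts and predictable brackets are absolutely continuous. Write $d\langle\tilde M\rangle=\phi^2dt$, and let $\psi\,dt$ be the $Q_0$-compensator of $J$. By Girsanov's theorem, $\psi\,dt$ is also the $P$-compensator of $\sum z\Delta J$.

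Set $h=\varepsilon/(a\vee\phi)$ and $N=N^0-h\cdot\tilde M$. Then $d\langle N\rangle\le(k_0+\varepsilon)^2dt$. Since $\Delta\tilde M=\Delta U\wedge az$, we also have $1+\Delta N\ge(1-\varepsilon)z>0$. So $N$ defines some $Q\in\Q_k$.

Let $M$ be the $P$-martingale part of $U$. We have $[M,\tilde M]=[\tilde M]+\sum az\Delta J$, so $d\langle M,\tilde M\rangle=(\phi^2+a\psi)dt$. The $Q$-drift of $U$ is its $Q_0$-drift minus $h\cdot\langle M,\tilde M\rangle$, and it is increasing. Therefore
$$
\varepsilon(\phi^2+a\psi)\le a\,(a\vee\phi).
$$
It follows that $\phi\le a/\varepsilon$ and $\psi\le a/\varepsilon^2$. The rate of the $Q_0$-drift of $\tilde U$ lies in $[-\psi,a]$, and that of $\tilde B$ differs from it by at most $k_0\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{L2}]
\underline{Step 1: the hypotheses of Section \ref{S2}}. By \eqref{sand} and \eqref{cs},
\begin{equation}\label{lip}
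|\rho_t(\xi)-\rho_t(\xi')|\le C\,E[(\xi-\xi')^2|\F_t]^{1/2}.
\end{equation}
So R4) and R5) hold. Also $\Q_k\subseteq\Q$, and (NGD) holds with $K=cT$. If $U\in\Al$, then $U_t+ct$ is a local $Q$-submartingale for every $Q\in\Q_k$.

Let $M^S$ be the $P$-martingale part of $S$. The $P$-drift $-\langle M^S,N^0\rangle$ of $S$ is absolutely continuous. Let $\Sigma$ be any $P\otimes dt$-null predictable set carrying the singular part of $\langle M^S\rangle$. For bounded predictable $\eta$, the process $(\eta1_\Sigma)\cdot S$ is a local martingale under every $Q\in\Q_{k'}$. By \eqref{sand}, $\eta1_\Sigma$ is therefore neutral.

Let $\eta$ be a scalable deal. Lemma \ref{split} applies with $a=1$ to $\lambda(\eta1_{\Sigma^c})\cdot S$ for every $\lambda>0$. It bounds these processes in $L_1(Q_0)$ uniformly in $\lambda$. Hence $(\eta1_{\Sigma^c})\cdot S=0$, and $\eta$ is neutral. Thus (NSD) holds.

The operator $v_t$ inherits \eqref{lip}, so it has the Fatou property. By Theorem \ref{main}, $V_t=v_t$ on $L_\infty$.

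\vspace{2mm}
\underline{Step 2: square integrable claims}. Let $Y=V(0)$. Since $Y$ is hedgeable, $Y_t-ct$ is a $Q_0$-supermartingale. By \eqref{glue} and Lemma \ref{cadlag}, $Y_s\le\rho_s(-Y_t)\le\rho^{k'}_s(-Y_t)$. In view of \eqref{cs}, Lemma \ref{ito} applies to $Y$ with $c_1=c$.

For bounded $X,X'$ let $W=V(X)-V(X')$. By time-consistency and \eqref{sand},
$$
V_s(X)=V_s(X'+W_t)\le V_s(X')+\rho_s^{k'}(-W_t).
$$
The same holds with $X$ and $X'$ exchanged. So Lemma \ref{ito} applies to $W$, with $c_1=0$ and $w\le C\|X-X'\|_2$.

Given $X\in L_2$, take bounded $X_n$ with $\sum_n\|X_n-X\|_2<\infty$. The differences $V(X_{n+1})-V(X_n)$ have summable norms in $\mathcal H^2$. So $V(X_n)$ converges in $\mathcal H^2$, with dominated jumps, to a modification
$$
V=V_0+M+\int b\,dt
$$
of $v(X)$, where $E[M_T^2]+E\int b^2dt<\infty$. By Proposition \ref{emery}, $V$ has a hedge $\theta^*$.

\vspace{2mm}
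\underline{Step 3: integrability}. Enlarge $\Sigma$ so that $1_{\Sigma^c}d\langle M\rangle=m^2dt$ for a predictable $m\ge0$. By neutrality we may set $\theta^*=0$ on $\Sigma$. Let $G_n=\{|\theta^*|\le n\}$. Apply Lemma \ref{split} to
$$
U^n=U(G_n\setminus\Sigma)+c\int1_{G_n}dt,\qquad a=1+c+|b|+k_0m\in L_2(P\otimes dt).
$$
We obtain $U^n=\tilde U^n+J^n$. For $n\le n'$ we have $\tilde U^n=1_{G_n}\cdot\tilde U^{n'}$ and $J^n=1_{G_n}\cdot J^{n'}$. By the bounds in the lemma, $\tilde U^n$ converges in $\mathcal H^2$, and $J^n$ converges in variation to an increasing process $J$ with $E_{Q_0}[J_T]<\infty$. Hence
$$
(\theta^*1_{G_n})\cdot S=H^n+J^n,\qquad H^n:=\tilde U^n-c\int1_{G_n}dt+1_{G_n\setminus\Sigma}\cdot V,
$$
where $H^n$ converges in $\mathcal H^2$ to some $H$. So $\theta^*$ is $S$-integrable and $\theta^*\cdot S=H+J$. In particular $\theta^*$ is admissible.

\vspace{2mm}
\underline{Step 4: optimality}. Choose stopping times $\tau_n$ with $J^n_{\tau_n}\in L_2$ and $P(\tau_n<T)\to0$. Then $U(G_n)$ stopped at $\tau_n$ is in $\A$. The random variable
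$$
g_n=H_u-H_t+J^n_{u\wedge\tau_n}-J^n_{t\wedge\tau_n}
$$
is in $L_2$ and is at most $\int_t^u\theta^*dS$. The increment over $[t,u]$ of the stopped process $U(G_n)$ differs from $g_n-V_u+V_t$ by a term tending to $0$ in $L_2$. By \eqref{lip}, $(\rho_t(g_n-V_u)-V_t)^+\to0$ in $L_2$. This proves the first inequality. The second follows from \eqref{en} and the $L_2$-continuity of $v_t$.
\end{proof}

Let $\mathcal M_k$ be the set of $Q\in\Q_k$ under which $S$ is a local martingale. The upper good-deal bound of \cite{CS,BS} is
$$
\pi_t(X)=\esssup_{Q\in\mathcal M_k}E_Q[X|\F_t].
$$

\begin{corollary}\label{sharpe}
Assume $\mathcal M_{k_0}\ne\emptyset$ for some $k_0<k$. Then, for every $X\in L_2$,
$$
\pi_t(X)=\min_{\theta\text{ admissible}}\rho^k_t\Big(\int_t^T\theta\,dS-X\Big).
$$
One strategy $\theta^*$ attains the minimum for all $t$. It satisfies
$$
E_Q\Big[\pi_u(X)-\int_t^u\theta^*dS\,\Big|\,\F_t\Big]\le\pi_t(X),\qquad t\le u,\quad Q\in\Q_k.
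$$
\end{corollary}

\begin{proof}
Apply Theorem \ref{L2} to $\rho=\rho^k$. It remains to show that $v_t=\pi_t$, and by $L_2$-continuity we may take $X$ bounded.

The densities with $E[Z_t^2|\F_s]^{1/2}\le e^{k^2(t-s)/2}Z_s$ for all $s\le t$ form a closed convex subset of $L_2$. By separation, $\Q=\Q_k$. So Theorem \ref{convex} gives $V_0=\pi_0$.

Every $Q\in\mathcal M_k$ satisfies (NGD) with $K=0$. By Lemma \ref{gamma}, $V(X)$ is a $Q$-supermartingale, and so $V_t\ge\pi_t$. For $X'=X-\pi_t(X)$ we thus have $V_0(X')\le0\le V_t(X')$. The supermartingale property forces $V_t(X')=0$.
\end{proof}

\subsubsection*{Example: scalable good deals must be excluded.}

Let the filtration be generated by independent Brownian motions $W^1,W^2$. Take $S_t=W^1_t+kt$ with $k>0$, $\rho=\rho^k$, and $X=\sin W^2_T$. The set $\mathcal M_k$ has the single element $Q_0$ given by $N^0=-kW^1$. So (NGD) holds with $K=0$. But $\eta=1$ is a scalable deal which is not neutral.

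Let $Y_t=E_{Q_0}[X|\F_t]$. Then $dY=z\,dW^2$ with $0<|z|\le1$ a.e. Under the measures of $\Q_k$, the least drift rate of $\theta\cdot S-Y$ is $k\theta-k\sqrt{\theta^2+z^2}$. For $\theta=n$ this is at least $-k/(2n)$. Hence $Y_t+k(T-t)/(2n)$ is hedgeable for every $n$, and $v(X)=Y$. However, the rate is negative for every $\theta$, so $Y$ has no hedge. Thus Theorem \ref{main} fails without (NSD), and Theorem \ref{L2} fails for $k_0=k$.

\section{Conclusions.}

Under (NGD) and (NSD), the Fatou envelope of the risk-indifference value is attained by a hedge, for every time-consistent risk measure of Section \ref{S2} and in every filtration. The argument uses time-consistency and the finite number of assets. Convexity enters only in the description of the price by martingale measures and in one criterion for the envelope to equal the value.

Under Sharpe ratio bounds with a strict margin, the price system acts on $L_2$ and the hedge is an admissible strategy which is exactly optimal at all times. The good-deal bounds are therefore minimal hedging costs, whatever the jumps of the assets and the flow of information.

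\end{document}
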